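\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[On point-quasiprimitive nets]{On point-quasiprimitive automorphism groups of finite nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B15; 51E14; 51E15; 20B25}

\begin{abstract}
It is proved that a point-transitive minimal normal subgroup of an automorphism group of a finite net fixes every parallel class, whatever the order and the degree of the net. Consequently, a finite affine plane with a point-quasiprimitive collineation group is a translation plane, and a set of mutually orthogonal Latin squares with a group quasiprimitive on its cells obeys MacNeish's bound. Moreover, a net with a point-primitive automorphism group is either a translation net or the $3$-net of a direct power of a Paige loop.
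\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{net} $\mathcal{N}$ of \emph{order} $n$ and \emph{degree} $k$ consists of a set $\mathcal{P}$ of $n^{2}$ points and of $k$ partitions of $\mathcal{P}$ into $n$-subsets, called \emph{lines}, such that any two lines from distinct partitions have exactly one point in common. The partitions are the \emph{parallel classes} of $\mathcal{N}$. Throughout, $n\geq 2$ and $k\geq 3$. Such a net is equivalent to a set of $k-2$ mutually orthogonal Latin squares of order $n$. One has $k\leq n+1$, with equality precisely when $\mathcal{N}$ is an affine plane. An \emph{automorphism} of $\mathcal{N}$ is a permutation of $\mathcal{P}$ mapping lines to lines, and it necessarily permutes the parallel classes. A group $G\leq \mathrm{Aut}(\mathcal{N})$ is \emph{point-quasiprimitive} if each of its nontrivial normal subgroups is transitive on $\mathcal{P}$. This is the case when $G$ is point-primitive. We call $\mathcal{N}$ a \emph{translation net} if some group of automorphisms, not necessarily abelian, is regular on $\mathcal{P}$ and fixes every parallel class.

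Conditions of transitivity that force a finite affine plane to be a translation plane have a long history. In 1965, Wagner \cite{Wa} showed that line-transitivity suffices. Point-primitivity was considered by Keiser \cite{Ke}, who reached the same conclusion under additional hypotheses, and these were removed in 1990 by Hiramine \cite{Hi}. Much less is known for nets. The Cayley tables of groups whose nets are point-primitive are determined by the work of Bailey, Cameron, Praeger and Schneider \cite{BCPS}. Recently, Keita and Shapiro \cite{KS} have proved that, if a net admits a point-transitive group \emph{fixing every parallel class}, then it satisfies MacNeish's bound
\begin{equation}\label{MacN}
k\leq 1+\min \{n_{p}: p\text{ a prime divisor of }n\},
\end{equation}
where $n_{p}$ is the largest power of $p$ dividing $n$.

This paper deals with the problem of extending the theorem of Keiser and Hiramine from affine planes to arbitrary nets, and from primitive to quasiprimitive groups. The difficulty lies in the action on the parallel classes: when $k$ is large, this action could a priori be faithful. We show that this never happens.

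\begin{theorem}\label{main}
Let $\mathcal{N}$ be a finite net and let $G\leq \mathrm{Aut}(\mathcal{N})$. If $X$ is a point-transitive minimal normal subgroup of $G$, then $X$ fixes every parallel class of $\mathcal{N}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal{N}$ be a finite net admitting a point-quasiprimitive automorphism group. Then the following hold:
\begin{enumerate}
\item $\mathcal{N}$ satisfies \eqref{MacN}.
\item If $\mathcal{N}$ is an affine plane, then it is a translation plane.
\end{enumerate}
\end{corollary}

For primitive groups the net itself can be described. The \emph{$3$-net of a loop} is formed by the rows, columns and symbols of its multiplication table. The \emph{Paige loops} $M(q)$ are the finite simple nonassociative Moufang loops \cite{Li}.

\begin{theorem}\label{prim}
Let $\mathcal{N}$ be a finite net admitting a point-primitive automorphism group. Then one of the following holds:
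\begin{enumerate}
\item $\mathcal{N}$ is a translation net with respect to a direct power of a simple group.
\item $k=3$ and $\mathcal{N}$ is the $3$-net of a direct power of a Paige loop.
\end{enumerate}
\end{theorem}

Minimality cannot be dropped from Theorem \ref{main}: for $q$ odd, the maps $(x,y)\mapsto (x+a,y+2ax+b)$ form an elementary abelian point-regular group of $AG_{2}(q)$ that moves $q$ parallel classes. To our knowledge, Corollary \ref{cor}(2) is new for imprimitive groups.

The proofs rely on the classification of the finite simple groups. The idea of comparing the number of fixed points of an involution with the size of its conjugacy class comes from the work of Kantor \cite{Ka} and Gill \cite{Gi} on projective planes. The theorem of Keiser and Hiramine is not used.

\section{Preliminary Reductions}

We begin with two facts that hold in every net. The number of points fixed by $g$ is denoted by $\mathrm{fix}(g)$.

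\begin{lemma}\label{fix}
If $g\in \mathrm{Aut}(\mathcal{N})$ moves a parallel class, then $\mathrm{fix}(g)\leq n$. Equality holds if $g$ is an involution.
\end{lemma}

\begin{proof}
Let $\Pi$ be a class moved by $g$, and let $L$ be one of its $n$ lines. The only point of $L$ that $g$ can fix is the unique point of $L\cap L^{g}$. If $g^{2}=1$, this point is indeed fixed.
\end{proof}

\begin{lemma}\label{class}
If $H\leq \mathrm{Aut}(\mathcal{N})$ is point-transitive and $\Pi$ is a parallel class, then $H_{\Pi}$ is transitive on the lines of $\Pi$.
\end{lemma}

\begin{proof}
Let $L\in \Pi$. The orbit $L^{H}$ meets each of the $s$ classes in $\Pi^{H}$ in the same number $j$ of lines. By transitivity, every point lies on $sj/n$ lines of $L^{H}$. Counting the pairs $(y,L')$ with $L'\in L^{H}$ and $y\in L\cap L'$ gives $sj=n+(s-1)j$. Hence $j=n$.
\end{proof}

From now until the end of Section \ref{sec3}, assume that $(\mathcal{N},G,X)$ is a counterexample to Theorem \ref{main}, and let $x$ be a point. The elements of $X$ fixing all classes form a normal subgroup of $G$, so $X$ acts faithfully on the set of parallel classes. Thus Lemma \ref{fix} applies to every nontrivial element of $X$.

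\begin{lemma}\label{odd}
$n$ is odd.
\end{lemma}

\begin{proof}
Suppose that $n$ is even, and let $t$ be an involution in the centre of a Sylow $2$-subgroup $S$ of $X$. Since $X$ is transitive, the length of each $S$-orbit on $\mathcal{P}$ is divisible by $(n_{2})^{2}$. The $n$ fixed points of $t$ form a union of such orbits, a contradiction.
\end{proof}

\begin{lemma}\label{ab}
$X$ is not abelian.
\end{lemma}

\begin{proof}
Suppose the contrary, so that $X$ is point-regular. Let $\Pi$ be any class moved by some $a\in X$. An element of $X$ fixing $L\in \Pi$ also fixes $L^{a}$, and hence the point $L\cap L^{a}$. So $X_{\Pi}$ is regular on $\Pi$ by Lemma \ref{class}, and $|\Pi^{X}|=n$. As $k\leq n+1<2n$, this is the only nontrivial $X$-orbit on the classes, and it is therefore $G$-invariant. The kernel of $X$ on it is $X_{\Pi}$, which is thus a normal subgroup of $G$ of order $n$. This contradicts the minimality of $X$.
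\end{proof}

\begin{theorem}\label{simple}
$X$ is a nonabelian simple group.
\end{theorem}

\begin{proof}
By Lemma \ref{ab}, $X=T_{1}\times \dots \times T_{m}$ with each $T_{i}$ nonabelian simple. For every involution $t\in X$, Lemma \ref{fix} gives
\begin{equation}\label{ratio}
\frac{|t^{X}\cap X_{x}|}{|t^{X}|}=\frac{\mathrm{fix}(t)}{n^{2}}=\frac{1}{n}.
\end{equation}
Assume that $m\geq 2$, and let $t_{i}\in T_{i}$ be involutions, $i=1,2$. By Lemma \ref{odd}, each Sylow $2$-subgroup of $X_{x}$ is a Sylow $2$-subgroup of $X$, and hence is the product of its intersections with the $T_{i}$. So a conjugate of $t_{1}t_{2}$ lies in $X_{x}$ if and only if both of its components do. Then \eqref{ratio}, applied to $t_{1}$, $t_{2}$ and $t_{1}t_{2}$, yields $1/n=1/n^{2}$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Here $X$ is a nonabelian simple group and $|X:X_{x}|=n^{2}$ is odd. Note that $X_{x}$ need not be maximal in $X$. The sporadic and alternating groups are excluded by arithmetic alone. Most exceptional groups are excluded because a cyclotomic factor of $|X|$ is not a square. In characteristic $2$, the group $X_{x}$ contains too many root subgroups. For the classical groups in odd characteristic, we first dispose of the small dimensions. We then show that $X_{x}$ contains a classical group on a large subspace, and hence again too many root subgroups.

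Let $P(X)$ be the least index of a proper subgroup of $X$. Its values are taken from \cite{At} and from \cite{GMPS}, Table 4. For the centralisers of involutions in odd characteristic we refer to \cite{GLS}, Table 4.5.1.

\begin{lemma}\label{tools}
The following hold:
\begin{enumerate}
\item $n=|t^{X}|/|t^{X}\cap X_{x}|$ for every involution $t\in X$. In particular, $n$ divides $|t^{X}|$.
\item If a nontrivial subgroup has $\rho(X)$ conjugates in $X$, of which $\rho(X_{x})>0$ lie in $X_{x}$, then $n\leq \rho(X)/\rho(X_{x})$.
\item $n\equiv 1\pmod{|E|}$ for every elementary abelian $2$-subgroup $E$ of $X$.
\item $X$ has a proper subgroup $C$ such that $|X:C|\leq n+1$ and $n$ divides $|C|$. In particular, $n\geq P(X)-1$.
\item $X_{x}$ contains a Sylow $\ell$-subgroup of $X$ if $\ell=2$, if $|X|_{\ell}=\ell$, or if $\ell\nmid |t^{X}|$ for some involution $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
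Assertion (1) is \eqref{ratio}. The subgroup in (2) fixes $n^{2}\rho(X_{x})/\rho(X)$ points, and this is at most $n$ by Lemma \ref{fix}. The number of $E$-orbits on $\mathcal{P}$ is $(n^{2}+(|E|-1)n)/|E|$, and $n$ is odd, so (3) holds. For (4), let $C$ be the stabiliser of a class moved by $X$ and apply Lemma \ref{class}. Finally, in each case of (5) we have $\ell\nmid n$.
\end{proof}

\begin{lemma}\label{spor}
$X$ is neither sporadic nor ${}^{2}F_{4}(2)'$.
\end{lemma}

\begin{proof}
For each of these groups, the largest odd integer whose square divides $|X|$ is less than $P(X)-1$ by \cite{At}. The closest cases are $Fi_{24}'$, $McL$ and $Co_{3}$, where this integer is $229635$, $135$ and $135$, while $P(X)$ is $306936$, $275$ and $276$. This contradicts Lemma \ref{tools}(4).
\end{proof}

\begin{lemma}\label{alt}
$X$ is not an alternating group.
\end{lemma}

\begin{proof}
Let $X=A_{c}$. A Sylow $2$-subgroup contains at least $\binom{\lfloor c/2\rfloor}{2}$ of the $3\binom{c}{4}$ double transpositions, so $n\leq c(c-2)$ by Lemma \ref{tools}(1). Also $n\equiv 1\pmod{4^{\lfloor c/4\rfloor}}$ by Lemma \ref{tools}(3). Hence $c\leq 19$. If $c\geq 12$, then $n\in \{65,129,193,257\}$, and $n^{2}\nmid c!$. If $8\leq c\leq 11$, then $n\mid 45$ and $n\equiv 1\pmod{16}$. If $c\leq 7$, then $n\mid 3$ and $n\equiv 1\pmod 4$. None of these is possible with $n>1$.
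\end{proof}

In the sequel $X$ is of Lie type over $GF(q)$, where $q=p^{f}$, and it is not isomorphic to any group already treated. We regard $G_{2}(2)'$ as $PSU_{3}(3)$ and ${}^{2}G_{2}(3)'$ as $PSL_{2}(8)$. Put $[j]=(q^{j}-1)/(q-1)$, and let $\rho$ count long root subgroups.

For $p$ odd and $fe\geq 3$, the symbol $\ell_{e}$ denotes a primitive prime divisor of $p^{fe}-1$, which exists by Zsigmondy's theorem. Thus $\ell_{e}\equiv 1\pmod{fe}$, and if $q=q_{0}^{c}$, then $q_{0}$ has order $ce$ modulo $\ell_{e}$. By a \emph{subfield subgroup} we mean the normaliser of a group of the same type as $X$ over $GF(q_{0})$, where $q=q_{0}^{c}$ and $c$ is an odd prime.

\begin{lemma}\label{exc}
$X$ is none of ${}^{2}F_{4}(q)$, ${}^{3}D_{4}(q)$, $F_{4}(q)$, $E_{6}^{\pm}(q)$, $E_{8}(q)$, and it is not $E_{7}(q)$ with $q$ odd.
\end{lemma}

\begin{proof}
Put $\Phi=q^{8}-q^{4}+1$ if $X=E_{8}(q)$, and $\Phi=q^{4}-q^{2}+1$ otherwise. Modulo any prime divisor of $\Phi$, the order of $q$ is $24$ or $12$ respectively. Hence $\Phi$ is coprime to $|X|/\Phi$. Moreover, $\Phi$ lies strictly between two consecutive squares. As $|X:X_{x}|$ is a square, some prime divisor of $\Phi$ divides $|X_{x}|$.

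Let $M$ be a maximal subgroup of $X$ containing $X_{x}$. If $q$ is even, then $M$ is parabolic, and its order is coprime to $\Phi$. So $q$ is odd. By the classification of the primitive groups of odd degree \cite{LS,Ka}, either $M$ is a subfield subgroup, or both of the following hold:
\begin{itemize}
\item each abelian composition factor of $M$ has order dividing $6p(q^{6}-1)$;
\item each nonabelian composition factor is a section of the Weyl group, or has type $A_{1}(q)$, $A_{1}(q^{3})$, $A_{2}^{\pm}(q)$, $G_{2}(q)$, $B_{4}(q)$, $D_{4}(q)$, $D_{5}^{\pm}(q)$, $D_{6}(q)$ or, in $E_{8}(q)$ only, $D_{8}(q)$.
\end{itemize}
In the latter case $|M|$ is again coprime to $\Phi$. Thus $M$ is a subfield subgroup.

In $F_{4}(q)$, $E_{6}^{\pm}(q)$ and $E_{7}(q)$, let $t$ be an involution with centraliser of type $B_{4}$, $D_{5}^{\pm}T_{1}$ and $A_{1}D_{6}$ respectively, and let $e=8$. In $E_{8}(q)$, let $t$ have centraliser of type $A_{1}E_{7}$, and let $e=18$. In ${}^{3}D_{4}(q)$, where $c\neq 3$ and $|t^{X}|=q^{8}(q^{8}+q^{4}+1)$, let $e=2$. In each case $\ell_{e}$ divides $|X|$ but not $|t^{X}|$. It does not divide $|M|$, since $q_{0}$ has order $ce$ modulo $\ell_{e}$. This contradicts Lemma \ref{tools}(5).
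\end{proof}

\begin{lemma}\label{even}
$q$ is odd.
\end{lemma}

\begin{proof}
Assume that $q$ is even, and let $U\leq X_{x}$ be a Sylow $2$-subgroup of $X$.

Suppose first that $X$ is $PSL_{2}(q)$, ${}^{2}B_{2}(q)$ or $PSU_{3}(q)$. Then $X_{x}\leq N_{X}(U)$, all involutions are conjugate, and each lies in a unique Sylow $2$-subgroup. Hence $n=|X:N_{X}(U)|$, which is $q+1$, $q^{2}+1$ or $q^{3}+1$ respectively. However, $|N_{X}(U):U|$ is smaller than this number, and so $|X:X_{x}|<n^{2}$, a contradiction.

In the remaining cases we apply Lemma \ref{tools}(2) to the long root subgroups lying in $U$. Let $\sigma$ be the number of singular points of the natural module.
\begin{itemize}
\item In $PSL_{d}(q)$, $d\geq 3$, the group $U$ contains all transvection subgroups with a suitable centre and all those with a suitable axis. So $n\leq [d][d-1]/(2[d-1]-1)$.
\item In $Sp_{2m}(q)$, $m\geq 2$, and $PSU_{d}(q)$, $d\geq 4$, it contains those whose centres lie in a maximal totally isotropic subspace. So $n\leq q^{m}+1$ and $n\leq \sigma/(q^{2}+1)$ respectively.
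\item In $\Omega_{2m}^{\pm}(q)$, $m\geq 4$, it contains the root subgroups of all totally singular lines through a singular point. So $n\leq \sigma/(q+1)$.
\item In $G_{2}(q)$ we have $\rho(X)=[6]$ and $\rho(U)\geq q+1$. So $n\leq [6]/(q+1)$.
\item In $E_{7}(q)$ we have $\rho(X)<3q^{33}$, while the unipotent radical of order $q^{27}$ contains more than $q^{16}$ root subgroups. So $n<3q^{17}$.
\end{itemize}
Each of these bounds is less than $P(X)-1$, contrary to Lemma \ref{tools}(4).
\end{proof}

We write $PSL_{d}^{+}=PSL_{d}$ and $PSL_{d}^{-}=PSU_{d}$, and we identify the signs $\pm$ with $\pm 1$. By Lemma \ref{tools}(1), $n^{2}$ divides $\gcd(|t^{X}|^{2},|X|)$. For the groups of small rank this gives Table \ref{t1}, in whose first line $q\equiv \epsilon \pmod 4$.

\begin{table}[ht]
\caption{Groups of small rank, $q$ odd}\label{t1}
\small
\begin{tabular}{lll}
\hline
$X$ & $|t^{X}|$ & a multiple of $n^{2}$\\
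\hline
$PSL_{2}(q)$ & $q(q+\epsilon)/2$ & $q(q+\epsilon)/2$\\
$PSL_{3}^{\epsilon}(q)$ & $q^{2}(q^{2}+\epsilon q+1)$ & $3q^{3}(q^{2}+\epsilon q+1)$\\
$PSL_{4}^{\epsilon}(q)$ & $q^{4}(q^{2}+1)(q^{2}+\epsilon q+1)/2$ & $3q^{6}(q^{2}+1)(q^{2}+\epsilon q+1)/2$\\
$PSp_{4}(q)$ & $q^{2}(q^{2}+1)/2$ & $q^{4}(q^{2}+1)/2$\\
${}^{2}G_{2}(q)$ & $q^{2}(q^{2}-q+1)$ & $q^{3}(q^{2}-q+1)$\\
$G_{2}(q)$ & $q^{4}(q^{4}+q^{2}+1)$ & $3q^{6}(q^{4}+q^{2}+1)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{small}
$X$ is none of $PSL_{2}(q)$, $PSU_{3}(q)$, $PSp_{4}(q)$, ${}^{2}G_{2}(q)$, $G_{2}(q)$, and it is not $\Omega_{2m+1}(q)$ with $m\geq 3$.
\end{lemma}

\begin{proof}
We show in each case that $n<P(X)-1$.

For $PSL_{2}(q)$, Table \ref{t1} gives $n<q-1$, whereas $P(X)\geq q$. For $PSU_{3}(q)$, $PSp_{4}(q)$ and ${}^{2}G_{2}(q)$ it gives $n<q^{3}$. This suffices except for $PSU_{3}(5)$ and $PSp_{4}(3)$, where $n\leq 15$ and $n\leq 9$, while $P(X)$ is $50$ and $27$.

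Let $X=G_{2}(q)$. One of the coprime integers $q^{2}\pm q+1$ is prime to $3$, and it is not a square. So some prime $\ell\geq 7$ occurs to an odd power in the last column of Table \ref{t1}. Hence $n^{2}\leq \frac{3}{7}q^{6}(q^{4}+q^{2}+1)$, and $n<q^{5}<P(X)-1$.

Let $X=\Omega_{2m+1}(q)$, and let $q^{m}\equiv \epsilon \pmod 4$. There is an involution $t$ acting as $-1$ on a hyperplane of type $\epsilon$, and $|t^{X}|=q^{m}(q^{m}+\epsilon)/2$. Put $e=2m$ if $\epsilon=+$. If $\epsilon=-$, then $m$ is odd, and we put $e=m$. Let $\Phi^{*}$ be the part of $q^{e}-1$ made up of the primes modulo which $q$ has order $e$. Then $\Phi^{*}$ divides $|t^{X}|$ and is coprime to $|X|/\Phi^{*}$, so $n\leq |t^{X}|/\sqrt{\Phi^{*}}$.

Now $\Phi^{*}$ is the cyclotomic number $\Phi_{e}(q)$, possibly divided by the largest prime divisor of $e$. Hence $\Phi^{*}\geq (q^{2}-q+1)/3$ if $e\in \{3,6\}$, and otherwise $\Phi^{*}\geq (q-1)^{\varphi(e)}/(\varphi(e)+1)$ with $\varphi(e)\geq 4$. In both cases $\Phi^{*}\geq q^{2}/4$, and so $n\leq q^{m-1}(q^{m}+1)$. This is less than $P(X)-1$, since $P(X)=[2m]$ for $q\geq 5$ and $P(X)=3^{m}(3^{m}-1)/2$ for $q=3$.
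\end{proof}

For the remaining groups we need the following result of Liebeck and Saxl \cite{LS} and Kantor \cite{Ka}, in the form given by Maslova \cite{Ma}.

\begin{theorem}\label{LSK}
Let $Y$ be a simple classical group over $GF(q)$, $q$ odd, of dimension at least $3$, and at least $7$ in the orthogonal case. Up to an automorphism of $Y$, a maximal subgroup of odd index is one of the following:
\begin{enumerate}
\item a subfield subgroup;
\item the stabiliser of a subspace, which is nondegenerate unless $Y$ is linear;
\item the stabiliser of a decomposition into subspaces of equal dimension, which is an orthogonal decomposition unless $Y$ is linear;
\item $M_{10}$ in $PSU_{3}(5)$, $2^{4}.A_{6}$ or $PSp_{4}(q).2$ in $PSL_{4}^{\pm}(q)$, $2^{4}.A_{5}$ in $PSp_{4}(q)$, $\Omega_{7}(2)$ in $\Omega_{7}(q)$, or $\Omega_{8}^{+}(2)$ in $P\Omega_{8}^{+}(q)$.
\end{enumerate}
If $Y$ is orthogonal, then summands of dimension $1$ in (3), and the subgroups in (4), occur only for $q$ prime.
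\end{theorem}

Subspace stabilisers in $P\Omega_{8}^{+}(q)$ have even index, so triality causes no ambiguity in (2). Point stabilisers and hyperplane stabilisers in $PSL_{4}^{\epsilon}(q)$ also have even index. Thus Theorem \ref{LSK} implies:
\begin{itemize}
\item[$(*)$] no proper subgroup of odd index in $PSL_{4}(q)$, respectively $PSU_{4}(q)$, has order divisible by $\ell_{3}$, respectively $\ell_{6}$.
\end{itemize}

\begin{lemma}\label{L34}
$X$ is neither $PSL_{3}(q)$ nor $PSL_{4}^{\epsilon}(q)$.
\end{lemma}

\begin{proof}
If $q=3$, then Table \ref{t1} gives $n\leq 9$ and $n\leq 27$ respectively, while $P(X)=13$ and $P(X)\geq 40$. Hence $q\geq 5$. Let $C$ be as in Lemma \ref{tools}(4).

Assume that $X=PSL_{3}(q)$. Then $n<2q^{5/2}$ by Table \ref{t1}. By \cite{BHR}, Tables 8.3 and 8.4, a nonparabolic maximal subgroup has order less than $q^{4}$, and hence index greater than $q^{4}/4>n+1$. So $C$ lies in a parabolic subgroup. Since $n$ divides both $|C|$ and $|t^{X}|$, its $p'$-part divides $\gcd(3,q-1)$. Therefore $n\leq \gcd(3,q-1)\,q^{3/2}<q^{2}+q=P(X)-1$, a contradiction.

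Assume that $X=PSL_{4}^{\epsilon}(q)$. Then $n+1<2q^{5}$ by Table \ref{t1}. The prime in $(*)$ divides $n$, and hence $|C|$. By \cite{BHR}, Tables 8.8--8.11, a maximal subgroup of index less than $2q^{5}$ has order divisible by this prime only if $\epsilon=+$ and it is the stabiliser of a point or of a hyperplane. So $|C|$, and with it $n$, is coprime to $(q^{2}+1)/2$. Thus $X_{x}$ contains a Sylow $\ell_{4}$-subgroup of $X$.

Since $q\geq 5$, we may choose $\ell_{4}$ so that $|X|_{\ell_{4}}>5$. By Theorem \ref{LSK}, the group $X_{x}$ then lies in $PSp_{4}(q).2$. A second application of that theorem shows that it contains $PSp_{4}(q)$. Hence $n^{2}\leq q^{2}(q^{3}-1)<(P(X)-1)^{2}$, a contradiction.
\end{proof}

\begin{lemma}\label{big}
$X$ is none of $PSL_{d}^{\epsilon}(q)$ with $d\geq 5$, $PSp_{d}(q)$ with $d\geq 6$, or $P\Omega_{d}^{\eta}(q)$ with $d\geq 8$ even.
\end{lemma}

\begin{proof}
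Choose an involution $t$ and integers $e$ and $d_{0}$ as in Table \ref{t2}, and put $\ell=\ell_{e}$. Where two values of $e$ are shown, the first belongs to $\epsilon=+$ and the second to $\epsilon=-$. In the last three lines $q\equiv \epsilon \pmod 4$.

\begin{table}[ht]
\caption{Classical groups, $q$ odd}\label{t2}
\footnotesize
\begin{tabular}{llll}
\hline
$X$ & type of $C_{X}(t)$ & $e$ & $d_{0}$\\
\hline
$PSL_{d}^{\epsilon}(q)$, $d\neq 6$ & $GL_{2}^{\epsilon}\times GL_{d-2}^{\epsilon}$ & $d_{0}$; $2d_{0}$ & the odd one of $d-2$, $d-3$\\
$PSL_{6}^{\epsilon}(q)$, $q\equiv \epsilon\ (4)$ & $GL_{1}^{\epsilon}\times GL_{5}^{\epsilon}$ & $5$; $10$ & $5$\\
$PSL_{6}^{\epsilon}(q)$, $q\equiv -\epsilon\ (4)$ & $GL_{3}(q^{2})$ & $6$; $3$ & $6$\\
$PSp_{6}(q)$, $q\equiv \epsilon\ (4)$ & $GL_{3}^{\epsilon}$ & $3$; $6$ & $6$\\
$PSp_{d}(q)$, $d\geq 8$ & $Sp_{2}\times Sp_{d-2}$ & $d-2$ & $d-2$\\
$P\Omega_{8}^{\eta}(q)$ & $O_{2}^{\epsilon}\times O_{6}^{\eta\epsilon}$ & $3$ if $\eta=\epsilon$, else $6$ & $6$\\
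$P\Omega_{10}^{\eta}(q)$ & $O_{2}^{\epsilon}\times O_{8}^{\eta\epsilon}$ & $3$ & $6$\\
$P\Omega_{d}^{\eta}(q)$, $d\geq 12$ & $O_{2}^{\epsilon}\times O_{d-2}^{\eta\epsilon}$ & $d-4$ & $d-4$\\
\hline
\end{tabular}
\end{table}

In each line $C_{X}(t)$ contains a Sylow $\ell$-subgroup of $X$, and hence so does $X_{x}$ by Lemma \ref{tools}(5). If $X=P\Omega_{8}^{\eta}(q)$ with $q=3$ or $5$, we take $e=3$ for both signs. Then $\ell=13$ or $31$ divides $|X|$ exactly once, and the same conclusion holds.

Let $V$ be the natural module. Call a subspace $W$ a \emph{summand} if it is nondegenerate or, in the linear case, if it is given together with a complement. Let $X(W)$ be the group $SL$, $SU$, $Sp$ or $\Omega$ of $W$, acting trivially on the complement. Then $d_{0}$ is the least dimension of a summand with $\ell\mid |X(W)|$, and $d_{0}>d/2$.

As $\ell$ is odd and $\ell\equiv 1\pmod e$, we have $\ell\geq 7$ and $\ell>d/2$. In the linear and unitary cases we even have $\ell>d$. If $X$ is orthogonal and $q$ is prime, we may arrange that
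\begin{equation}\label{large}
\ell>d\quad \text{or}\quad \ell^{2}\mid |X|.
\end{equation}
Indeed, for $d\geq 12$ Feit's theorem \cite{Fe} provides a primitive prime divisor with $\ell>e+1$ or $\ell^{2}\mid q^{e}-1$. For $d\leq 10$ and $q\geq 7$, the primitive part of $q^{e}-1$ is at least $(q^{2}-q+1)/3>7$. For $d\leq 10$ and $q\leq 5$, we have $\ell=13$ or $31$.

\begin{enumerate}
\item[(i).] \textbf{$X_{x}$ contains the image of $X(W)$ for a summand $W$ of dimension at least $d_{0}$.}
\end{enumerate}

Let $R$ be the preimage of $X_{x}$ in $X(V)$. Choose a summand $W$ of least dimension such that $Y=R\cap X(W)$ contains a Sylow $2$-subgroup of $X(W)$ and a Sylow $\ell$-subgroup of $X(V)$. Such a summand exists, since $V$ has these properties, and $\dim W\geq d_{0}$. Suppose that $Y\neq X(W)$. As $X(W)$ is quasisimple, $Y$ lies in a maximal subgroup $M$ of odd index containing the centre. If $W$ is orthogonal of dimension $6$, this contradicts $(*)$. Otherwise Theorem \ref{LSK} applies to $M$.

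A subfield subgroup has order prime to $\ell$, because over $GF(q_{0})$ an element of order $\ell$ needs dimension $cd_{0}>d$. The stabiliser of a decomposition into $s$ parts has $\ell$-part $(s!)_{\ell}$, because the parts have dimension less than $d_{0}$. This is less than $|X|_{\ell}$ by the bounds on $\ell$ and by \eqref{large}. The subgroups $\Omega_{7}(2)$ and $\Omega_{8}^{+}(2)$ are excluded by \eqref{large}. The other subgroups in Theorem \ref{LSK}(4) have order prime to $\ell$, since $\ell\geq 7$ and since $\dim W=4$ forces $e\in \{3,6\}$. Hence $M$ is the stabiliser of a subspace $W_{1}$.

We claim that some subgroup $Y_{0}$ of $p$-power index in $Y$ preserves a decomposition $W=W_{1}\oplus W_{2}$ into summands. If $X$ is not linear, take $Y_{0}=Y$ and $W_{2}=W_{1}^{\perp}\cap W$. In the linear case, one of $W_{1}$ and $W/W_{1}$ has even dimension, because $M$ has odd index. So $Y$ contains an involution $z$ acting as $-1$ on one of these spaces and as $1$ on the other. As $z$ is central modulo $O_{p}(M)$, the Frattini argument gives $Y=(Y\cap O_{p}(M))C_{Y}(z)$, and we take $Y_{0}=C_{Y}(z)$.

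Only one of the $W_{i}$ has dimension at least $d_{0}$. The corresponding group $X(W_{i})$ is normal, and of index prime to $\ell$, in the stabiliser of the decomposition. Thus $Y_{0}\cap X(W_{i})$ contains a Sylow $2$-subgroup of $X(W_{i})$ and a Sylow $\ell$-subgroup of $X(V)$. This contradicts the choice of $W$, and (i) is proved.

\begin{enumerate}
\item[(ii).] \textbf{$n<P(X)-1$.}
\end{enumerate}

Put $a=\dim W$. By (i) and Lemma \ref{tools}(2), $n\leq \rho(X)/\rho(X(W))$.

If $X$ is unitary or symplectic, then $\rho(X)=P(X)$ and $\rho(X(W))\geq q+1$, so (ii) holds.

If $X$ is linear, then $a\geq 3$ and $2a\geq d+1$. Hence $[a][a-1]\geq [2a-2]+q\geq [d-1]+q$, and
\[
n\leq \frac{[d][d-1]}{[a][a-1]}<[d]-1=P(X)-1.
\]

Finally, let $X$ be orthogonal. Write $\sigma_{j}$ for the number of singular points of a $j$-dimensional space of the appropriate type, so that $q^{j-2}<\sigma_{j}<2q^{j-2}$ for $j\geq 4$. Counting totally singular lines, we obtain
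\[
n\leq \frac{\sigma_{d}\,\sigma_{d-2}}{\sigma_{a}\,\sigma_{a-2}}<2q^{d+2-2a}\sigma_{d}.
\]
So $n<\frac{2}{9}\sigma_{d}$ unless $(d,a)=(10,6)$. In that case $W$ has plus type, as $e=3$, and the first inequality gives $n\leq \sigma_{10}(q^{2}-q+1)/(q^{2}+q+1)$. Now $P(X)=\sigma_{d}$, except that $P(X)\geq \frac{27}{28}\sigma_{d}$ when $q=3$ and $\eta=+$. Hence (ii) holds in all cases, contrary to Lemma \ref{tools}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a counterexample, $X$ is nonabelian simple by Theorem \ref{simple}. It is of Lie type in odd characteristic by Lemmas \ref{spor}, \ref{alt} and \ref{even}. It is not exceptional by Lemmas \ref{exc} and \ref{small}, and it is not classical by Lemmas \ref{small}, \ref{L34} and \ref{big}. So no counterexample exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A minimal normal subgroup $X$ of the given group is point-transitive, and it fixes every class by Theorem \ref{main}. Hence (1) follows from the theorem of Keita and Shapiro \cite{KS} stated in the introduction. In an affine plane, a nontrivial element fixing every class fixes at most one point. So $X$ is regular or a Frobenius group. In either case it has a point-regular subgroup, which consists of translations.
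\end{proof}

\section{Proof of Theorem \ref{prim}}

We use the following result of Baddeley, Praeger and Schneider \cite{BPS}, Lemma 5.2. If a finite simple group $T$ is the product of two proper subgroups $A$ and $B$ of equal order, then $A\cong B$, both are maximal, and $(T,A)$ is one of
\begin{equation}\label{fact}
(A_{6},A_{5}),\quad (M_{12},M_{11}),\quad (Sp_{4}(2^{f}),Sp_{2}(2^{2f}).2),\quad (P\Omega_{8}^{+}(q),\Omega_{7}(q)).
\end{equation}

\begin{lemma}\label{paige}
Suppose that a nonabelian simple group $T$ acts point-transitively on a net and fixes every parallel class. Then $T=P\Omega_{8}^{+}(q)$, the degree is $3$, and the net is isomorphic to the $3$-net of $M(q)$. The isomorphism can be chosen to respect any given ordering of the classes.
\end{lemma}

\begin{proof}
Let $A_{1},\dots,A_{k}$ be the stabilisers of the lines through a point $x$. They have index $n$, and $T=A_{i}A_{j}$ and $A_{i}\cap A_{j}=T_{x}$ for $i\neq j$. They are pairwise nonconjugate, since no group is a product of two conjugate proper subgroups. In the first three cases of \eqref{fact} there are only two conjugacy classes of the relevant subgroups. So $T=P\Omega_{8}^{+}(q)$.

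We refer to \cite{Kl} for the subgroups of $T$. Each $A_{i}$ is the stabiliser of a nonsingular point in one of the three $8$-dimensional projective representations of $T$. Two subgroups arising from the same representation do not factorise $T$, since the stabiliser of a point preserves orthogonality to that point. Hence $k=3$, and each representation occurs once.

The group $\mathrm{Aut}(T)$ is transitive on the ordered pairs of conjugacy classes of subgroups $\Omega_{7}(q)$ arising from different representations. Also, $A_{1}$ is transitive on the conjugates of $A_{2}$. Finally, $A_{1}\cap A_{2}\cong G_{2}(q)$ fixes a unique point in the third representation, and this determines $A_{3}$. Thus the triple $(A_{1},A_{2},A_{3})$ is unique up to $\mathrm{Aut}(T)$, and so the net with its ordered classes is unique. The $3$-net of $M(q)$ admits such an action of $P\Omega_{8}^{+}(q)$ (see \cite{Li,NV}), so it is this net.
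\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
Let $G$ be point-primitive, and let $X$ be a minimal normal subgroup of $G$. Then $X$ is point-transitive, and it fixes every class by Theorem \ref{main}. If $X$ is regular, then (1) holds. So assume that $X=T_{1}\times \dots \times T_{m}$ is nonabelian and that $X_{x}\neq 1$. The group $G_{x}$ permutes the $T_{a}$ transitively, and $X_{x}$ is maximal among the proper $G_{x}$-invariant subgroups of $X$. Let $R_{a}$ be the projection of $X_{x}$ on $T_{a}$.

If $R_{a}=T_{a}$, then $X_{x}$ is a product of full diagonal subgroups with disjoint supports, by Scott's lemma \cite{Sc}. Deleting one factor of $X$ from each support leaves a complement to $X_{x}$. This complement is point-regular, and (1) holds.

Otherwise $1<R_{a}<T_{a}$. The maximality of $X_{x}$ gives $X_{x}=\prod_{a}R_{a}$ and $N_{T_{a}}(R_{a})=R_{a}$. Let $B_{1},\dots,B_{k}$ be the stabilisers in $X$ of the lines through $x$, and let $A_{i,a}$ be the projection of $B_{i}$ on $T_{a}$. Let $i\neq j$. Since $X=B_{i}B_{j}$, we have $T_{a}=A_{i,a}A_{j,a}$. Moreover, $A_{i,a}\cap A_{j,a}$ normalises $B_{i}\cap B_{j}\cap T_{a}=R_{a}$, and hence equals $R_{a}$. Therefore
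\begin{equation}\label{index}
|T_{a}:A_{i,a}|\,|T_{a}:A_{j,a}|=|T_{a}:R_{a}|.
\end{equation}
Multiplying over $a$, we see that the indices of $\prod_{a}A_{i,a}$ and $\prod_{a}A_{j,a}$ in $X$ have product $n^{2}$. These two groups contain $B_{i}$ and $B_{j}$, each of index $n$. Hence $B_{i}=\prod_{a}A_{i,a}$ for every $i$.

As $k\geq 3$, equation \eqref{index} shows that $|T_{a}:A_{i,a}|$ does not depend on $i$. So the cosets of $A_{1,a},\dots,A_{k,a}$ define a net of degree $k$ on the cosets of $R_{a}$ in $T_{a}$, and $\mathcal{N}$ is the direct product of these $m$ nets. By Lemma \ref{paige}, $k=3$ and $\mathcal{N}$ is the $3$-net of $M(q)^{m}$. This is (2).
\end{proof}

The $3$-net of $M(q)$ is point-primitive, since $G_{2}(q)\times S_{3}$ is maximal in $P\Omega_{8}^{+}(q){:}S_{3}$ by \cite{Kl}. We end by showing that, in contrast with affine planes, nonabelian groups occur in Theorem \ref{prim}(1) for arbitrarily large degree. The construction adapts the use of perfect one-factorisations for array codes in \cite{XBBW}.

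\begin{example}
Let $T$ be a nonabelian simple group, let $r$ be an odd prime, and index the coordinates of $X=T^{r}$ by $\mathbb{Z}_{r}$. Let $D$ be the diagonal subgroup of $X$, and for $i\in \mathbb{Z}_{r}$ put
\[
B_{i}=\{(g_{a})\in X: g_{a}=g_{2i-a}\text{ for all }a\}.
\]
Two distinct reflections $a\mapsto 2i-a$ generate a transitive group on $\mathbb{Z}_{r}$, so $B_{i}\cap B_{j}=D$ for $i\neq j$. Since $|B_{i}|=|T|^{(r+1)/2}$, it follows that $X=B_{i}B_{j}$. Hence the cosets of the $B_{i}$ define a net of order $|T|^{(r-1)/2}$ and degree $r$ on the cosets of $D$. The group $X{:}\mathbb{Z}_{r}$ preserves this net, and it is point-primitive of simple diagonal type.
\end{example}

\end{document}
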